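\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Dfd}{D_{\mathrm{fd}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}

\title{\bf On the contractions associated to generalized spherical twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $R$-spherical object and every $\mathbb{P}$-object on a
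smooth projective variety of dimension at least two generates the kernel of a
crepant contraction onto a proper Gorenstein dg algebra, and that the
generalized spherical twist is recovered from this contraction. The same holds
for a simple sheaf on a Calabi--Yau threefold whose noncommutative deformation
algebra is finite dimensional. On a Calabi--Yau threefold, the contraction of any
$R$-spherical object has the singularity category of a node or of Reid's pagoda.
\end{abstract}

\section{Introduction}
The twists of Seidel--Thomas~\cite{ST}, Huybrechts--Thomas~\cite{HT},
Toda~\cite{To} and Donovan--Wemyss~\cite{DW} describe the autoequivalences
attached to certain flopping contractions. However, they are defined for objects
which have no visible relation to birational geometry. The purpose of this paper
is to prove a converse: these twists always come from contractions, provided
that the target is allowed to be noncommutative.

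\vspace{3mm}

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ and $R$ a
finite dimensional commutative local $\C$-algebra. Following~\cite{To}, an
object $\eE\in D(X\times\Spec R)$, with bounded derived restriction $E\in D(X)$
to the closed point, is called \emph{$R$-spherical} if
$$\RHom_X(\eE,E)\cong\C\oplus\C[-n],\qquad E\otimes\omega_X\cong E .$$
Toda constructed an autoequivalence $T_{\eE}$ with triangles
\begin{equation}\label{tw}
\RHom_X(\eE,H)\otimes_R\eE\lr H\lr T_{\eE}(H).
\end{equation}
The model is a threefold flopping contraction $f\colon X\to Y$ of a
$(0,-2)$-curve $C$, with $E=\oO_C(-1)$. There $E$ generates the kernel of
$\mathbf{R}f_*$, the quotient by this kernel is $D(Y)$, the orthogonal $E^\perp$
is $\Perf(Y)$, and $T_{\eE}$ is the flop--flop functor, which commutes with
$\mathbf{R}f_*$. We show that this picture exists for an arbitrary
$R$-spherical complex.

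\begin{thm}\label{main}
Let $E\in D(X)$ be one of the following, and let $T$ be the associated twist.
\begin{itemize}
\item[\rm(A)] The restriction of an $R$-spherical object, for instance a spherical object.
\item[\rm(B)] A $\mathbb{P}^r$-object with $r\ge 2$.
\item[\rm(C)] A simple sheaf on a Calabi--Yau threefold, with finite dimensional
noncommutative deformation algebra.
\end{itemize}
Then there is a non-zero $P\in D(X)$ such that the proper dg algebra
$B=\RHom(P,P)$ and the functor
$$\pi_*=\RHom(P,-)\colon D(X)\lr\Dfd(B)$$
satisfy the following.
\begin{itemize}
\item[\rm(i)] $E^\perp=\gen{P}\cong\Perf(B)$.
\item[\rm(ii)] The kernel of $\pi_*$ is $\gen{E}$, and
$D(X)/\gen{E}\to\Dfd(B)$ is an equivalence up to direct summands.
\item[\rm(iii)] $B$ is Gorenstein, and $\pi_*$ is crepant, i.e.\ its left and
right adjoints agree on $\Perf(B)$.
\item[\rm(iv)] Up to direct summands, $\Dsg(B)$ is a non-zero full triangulated
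subcategory of $\Dsg(\RHom(E,E))$.
\item[\rm(v)] An autoequivalence $\Phi$ of $D(X)$ satisfies
$\pi_*\circ\Phi\cong\pi_*$ if and only if it is a power of $T$.
\end{itemize}
\end{thm}
By (i), $B$ is determined by $E$ up to Morita equivalence. In dimension three
its singularity is a classical one.

\begin{cor}\label{three}
Let $X$ be a Calabi--Yau threefold. In case {\rm(A)} we have
$R\cong\C[t]/(t^{m+1})$ for some $m\ge0$, and up to direct summands
$$\Dsg(B)\cong\Dsg\left(\C[[x,y,z,t]]/(xy-z^2+t^{2m+2})\right).$$
In case {\rm(C)}, $\Dsg(B)$ is up to direct summands the cluster category of the
quiver with potential of $E$.
\end{cor}
For example, any spherical object on a quintic threefold, whatever its support
or cohomological amplitude, plays the role of the exceptional curve in a small
resolution of a one-nodal noncommutative Calabi--Yau threefold.

The passage from a contraction to a twist has been studied in
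\cite{To,DW,BB,Do}, and the spherical objects in the kernels of categorical
resolutions of nodes in \cite{Ca,KS1}. The notion of a crepant categorical
contraction is due to Kuznetsov--Shinder~\cite{KS2}. In the opposite direction,
Ploog~\cite{Pl} asked whether $E^\perp$ is non-zero for a spherical object. This
was proved for K3 surfaces by Bayer~\cite[Appendix]{Ou}, and in general by
Li--Liu~\cite[Proposition 2.3]{LL}, which is the closest earlier result we know.
The idea of cancelling the morphisms from $E$ to one object against those to
another is present there. We need a cancellation which involves a generator of
$D(X)$ and can be iterated, and we need it when $E$ has non-trivial
deformations. For this we adapt Amiot's fundamental domain~\cite{Am}. The
telescope arguments are of the type used in~\cite{DG,Ne}.

Let us state the limits of the result. We do not claim that $B$ comes from a
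variety. We do not prove that finite dimensionality in (C) is necessary. For a
noncommutative base algebra we treat sheaves, but not arbitrary complexes.

\subsection*{Notations and conventions}
\begin{itemize}
\item $D(X)$ is the bounded derived category of coherent sheaves, and $\Dqc(X)$
the unbounded quasi-coherent one. Calabi--Yau means $\omega_X\cong\oO_X$.
We write $\Hom^i(F,H)=\Hom(F,H[i])$. Tensor products are derived.
Functors are identified with their kernels, and isomorphisms between them are
isomorphisms of dg functors.
\item $\gen{F}$ is the thick subcategory generated by $F$, and
$F^\perp=\{H\in D(X)\mid\RHom(F,H)=0\}$. We call $F$ a generator if
$\gen{F}=D(X)$. ``Extension'' means finite iterated extension.
\item For a proper dg algebra $B$, $\Dfd(B)$ consists of the right dg modules
with finite dimensional total cohomology, and $\Dsg(B)=\Dfd(B)/\Perf(B)$.
We call $B$ Gorenstein if its linear dual is perfect on both sides.
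\end{itemize}

\section{Twists and periodic generators}
Objects $E_1,\dots,E_s$ form a \emph{simple collection} if
$\Hom^{<0}(E_i,E_j)=0$ and $\dim\Hom(E_i,E_j)=\delta_{ij}$. Put
$E=\bigoplus E_i$. As is well known, the extensions of the $E_i$ then form the
heart of a bounded t-structure on $\gen{E}$, and the $E_i$ are its simple
objects. We always assume $E\otimes\omega_X\cong E$, so that $E^\perp$ is also
the left orthogonal of $E$.

\begin{defi}
A \emph{twist along $E$ of degree $d\ge1$} is an autoequivalence $T$ with a
morphism $\mathrm{id}\to T$, such that $T(E)\cong E[-d]$ and the cone of
$H\to T(H)$ lies in $\gen{E}$ for all $H\in D(X)$.

A \emph{periodic generator} for $T$ is an object $G$ such that $G\oplus E$ is a
generator, together with an integer $k>0$ and a morphism
$$\tau\colon G\lr T^k(G)[kd]$$
whose cone lies in $E^\perp$.
\end{defi}
The functors in Theorem~\ref{main} are twists in this sense. The degree is $n-1$
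in case (A) by~\cite{To}, and $n=2r$ in case (B) by~\cite{HT}. In case (C), the
versal noncommutative deformation of $E$ is relatively spherical, and
\eqref{tw} defines a twist of degree $2$, by Kawamata~\cite{Ka} (see \cite{DW}
for flopping curves). In this section we construct periodic generators in the
three cases.

\subsection*{$R$-spherical objects}
Let $\eE$ be $R$-spherical, $T=T_{\eE}$ and $d=n-1$. We put
$$\rho(H)=\RHom_X(\eE,H),\qquad L=\Ext^n_X(\eE,\eE).$$
Then $\rho(H)$ is a complex of right $R$-modules, and $\rho(\eE)$ is a complex
of bimodules, whose left structure comes from the target. We have
\begin{equation}\label{adj}
\rho(M\otimes_R\eE)\cong M\otimes_R\rho(\eE),\qquad
\RHom(E,H)\cong\RHom_R(\C,\rho(H)).
\end{equation}
Taking $H=E$ and using Serre duality, we get $\Hom(E,E)=\C$ and
$\Hom^i(E,E)=0$ for $i\notin[0,n]$. Serre duality also gives
$\RHom(E,\eE)\cong\C\oplus\C[-n]$. Note that $M\otimes_R\eE$ is an extension of
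copies of $E$ for every finite $R$-module $M$.

\begin{lem}\label{rho}
\begin{itemize}
\item[\rm(a)] $L$ is an invertible bimodule, and $\rho(H)$ is represented by a
complex of free modules whose rank in degree $i$ is $\dim\Hom^i(E,H)$.
\item[\rm(b)] $\rho(TH)\cong\rho(H)\otimes_RL[-d]$.
\item[\rm(c)] $R\cong\C[t]/(t^{m+1})$ for some $m\ge0$, and $L\otimes_RL\cong R$
as bimodules.
\end{itemize}
\end{lem}
\textit{Proof}.
(a) By the first formula in \eqref{adj}, the minimal free resolution of the left
module $\rho(\eE)$ is $R\oplus R[-n]$. Its differential vanishes since $n\ge2$.
The natural map $\eE\to E$ is non-zero on the top cohomology sheaf, so
$\mathrm{id}_{\eE}$ generates $\Hom_X(\eE,\eE)$. This gives a triangle of
bimodules
\begin{equation}\label{unit}
R\lr\rho(\eE)\lr L[-n].
\end{equation}
By the second formula, the minimal injective resolution of the right module
$\rho(\eE)$ is $I\oplus I[-n]$, where $I$ is the injective hull of $\C$. Hence
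$R\cong I$, and $L$ is free of rank one on each side, so it is invertible. The
minimal injective resolution of $\rho(H)$ is the required complex.

(b) Apply $\rho$ to \eqref{tw}. The first map
$\rho(H)\otimes_R\rho(\eE)\to\rho(H)$ is split by the first map of \eqref{unit}.
Hence its cone is $\rho(H)\otimes_RL[1-n]$.

(c) The perfect complex $\rho(E)$ is an extension of $\C[-n]$ by $\C$, so the
numbers $\dim\Ext^i_R(\C,\C)$ are bounded. A commutative local ring with this
property is a hypersurface~\cite[\S8.1]{Av}, so $R\cong\C[t]/(t^{m+1})$. We may
assume $m\ge1$. Since $\C\otimes_R\rho(\eE)\otimes_R\C=\rho(E)\otimes_R\C$ is
bounded, $\rho(\eE)$ is perfect over $R\otimes R$. By \eqref{unit}, we have
$L\cong R[n+1]$ in the stable category of bimodules. The bimodule $R$ has a
$2$-periodic resolution, so $L\otimes_RL\cong R[2n+2]\cong R$ in this category.
Neither side has a projective summand, so they are isomorphic as bimodules.
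$\quad\square$

\begin{prop}\label{caseA}
The twist along an $R$-spherical object has a periodic generator.
\end{prop}
\textit{Proof}.
First we find $G$ such that $G\oplus E$ is a generator and
\begin{equation}\label{fund}
\Hom^i(G,E)=0\quad\mbox{for }i\notin[0,d-1].
\end{equation}
Applying a high power of $T$ to any generator, we obtain $G$ with
$\Hom^i(G,E)=0$ for $i\ge d$. Let $j$ be the lowest degree with
$\Hom^j(G,E)\ne0$. The socle of $R$ gives a map $E\to\eE$ whose cone is an
extension of copies of $E$. Hence $\Hom^j(G,E)\to\Hom^j(G,\eE)$ is injective, and
$j$ is also the lowest degree of $\Hom^*(G,\eE)$.

If $j<0$, complete a non-zero map to a triangle $G_1\to G\to E[j]$. The induced
map $\C=\Hom(E,\eE)\to\Hom^j(G,\eE)$ is injective, and $\Hom^1(E,\eE)=0$.
Therefore
$$\Hom^{<j}(G_1,\eE)=0,\qquad
\dim\Hom^j(G_1,\eE)=\dim\Hom^j(G,\eE)-1 .$$
For $i\ge d$ we have $\Hom^{i+1-j}(E,E)=0$, hence $\Hom^i(G_1,E)=0$. Replacing
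$G$ by $G_1$ finitely many times, we reach \eqref{fund}.

For $H\in D(X)$, the triangle \eqref{tw} and Lemma~\ref{rho}~(b) give a triangle
\begin{equation}\label{Q}
T^{-1}H\lr H\stackrel{c_H}{\lr}Q(H),\qquad
Q(H)=\rho(H)\otimes_RL^{-1}\otimes_R\eE[n].
\end{equation}
Take an even $k>0$ with $\Hom^{kd+1}(G,G)=0$, and put $G'=T^kG[kd]$. Then $G'$
also satisfies \eqref{fund}. By Lemma~\ref{rho}~(b) and (c) we have
$\rho(G')\cong\rho(G)$, so we may fix an identification $Q(G)=Q(G')$.

We claim that $c_G$ lifts along $c_{G'}$. The obstruction lies in
$$\Hom^1(G,T^{-1}G')=\Hom^{kd+1}(G,T^{k-1}G).$$
The object $T^{k-1}G$ is an extension of $G$ and of $Q(T^lG)$ for
$1\le l\le k-1$. By \eqref{fund}, Serre duality and Lemma~\ref{rho}~(a), the
complex $\rho(G)$ has no terms in degrees above $n$. Hence $Q(T^lG)$ is an
extension of objects $E[j-ld]$ with $j\ge0$. Since
$\Hom^{(k-l)d+1+j}(G,E)=0$, the obstruction group vanishes. So there is
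$\tau\colon G\to G'$ with $c_{G'}\circ\tau=c_G$.

For $H=G$ or $G'$, the group $\Hom^i(T^{-1}H,E)=\Hom^{i-d}(H,E)$ vanishes when
$i<d$. By \eqref{Q}, both $c_G$ and $c_{G'}$ induce isomorphisms on
$\Hom^i(-,E)$ for $i<d$, and therefore so does $\tau$. For $i\ge d$ both
$\Hom^i(G,E)$ and $\Hom^i(G',E)$ vanish. Thus $\Cone(\tau)\in E^\perp$.
$\quad\square$

\subsection*{$\mathbb{P}$-objects}
\begin{prop}
The twist along a $\mathbb{P}^r$-object has a periodic generator.
\end{prop}
\textit{Proof}.
Here $d=2r$. The dg algebra $\RHom(E,E)$ is formal~\cite{HoK}, so
$\gen{E}\cong\Perf(A)$ with $A=\C[h]/(h^{r+1})$ and $\deg h=2$. By its
definition in~\cite{HT}, $T$ acts on this category through the complex of
bimodules
$$(A\otimes A)[-2]\xrightarrow{\ h\otimes1-1\otimes h\ }A\otimes A\lr A .$$
This complex is exact except at the left end. There the kernel is generated by
$\sum h^i\otimes h^{r-i}$, and is a shifted diagonal bimodule. Hence
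$T(N)\cong N[-d]$ for every $N\in\gen{E}$.

Let $G$ be a generator, and choose $c\ge0$ with $\Hom^i(E,G)=0$ for $|i|>c$.
Take $k$ with $kd>2c$ and $\Hom^{kd+1}(G,G)=0$, and put $G'=T^kG[kd]$. Let
$Q\in\gen{E}$ be the cone of $T^{-k}G\to G$. Applying $T^k[kd]$, we obtain a
second triangle with the same third term:
$$T^{-k}G\lr G\lr Q,\qquad G[kd]\lr G'\lr Q .$$
By the choice of $k$, the map $G\to Q$ lifts to $\tau\colon G\to G'$. For
$i\ge-c$, the functor $\Hom^i(E,-)$ vanishes on the first terms of both
triangles, so it takes $\tau$ to an isomorphism. For $i<-c$ it vanishes on $G$
and $G'$.
$\quad\square$

\subsection*{Simple collections of sheaves}
The next proposition covers case (C). It applies equally to the multi-pointed
twists of~\cite{Ka}.

\begin{prop}\label{caseC}
Any twist along a simple collection of sheaves has a periodic generator.
\end{prop}
\textit{Proof}.
Let $\oO_X(1)$ be very ample, and put $G=\bigoplus_{j=0}^n\oO_X(-l-j)$ with
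$l\gg0$. This is a generator~\cite{Or}, and $\Hom^j(G,E)=0$ for $j\ne0$. Take
$k>0$ such that $\Hom^{kd+1}(G,G)=0$ and $T^kE_i\cong E_i[-kd]$ for all $i$. For
$G'=T^kG[kd]$, we have $\Hom^*(G',E_i)\cong\Hom^*(G,E_i)$ and a triangle
$$G[kd]\lr G'\lr Q,\qquad Q\in\gen{E}.$$
Thus $\Hom^j(Q,E_i)\cong\Hom^j(G',E_i)$ for $j\le0$. It follows that $Q$ has no
cohomology in positive degrees, and that the maximal semisimple quotient of
$H^0(Q)$ in the heart of $\gen{E}$ is isomorphic to
$$S=\bigoplus_iE_i\otimes\Hom(G,E_i)^\vee .$$
The fibre of $Q\to S$ is an extension of objects $E_i[j]$ with $j\ge0$. So the
coevaluation $G\to S$ lifts to $Q$, and then to $\tau\colon G\to G'$. Both
$G\to S$ and $G'\to S$ induce isomorphisms on $\Hom(-,E)$, hence so does $\tau$.
In all other degrees, $\Hom^j(G,E)$ and $\Hom^j(G',E)$ vanish.
$\quad\square$

\section{Construction of the contraction}
In this section $T$ is any twist of degree $d$ with a periodic generator
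$(G,k,\tau)$. We put
$$e=kd,\qquad P=\Cone(\tau),\qquad G_m=T^{mk}G[me]\quad(m\in\mathbb{Z}).$$
Since $T$ preserves $E^\perp$ and $E^\perp\cap\gen{E}=0$, the map $F\to TF$ is an
isomorphism for $F\in E^\perp$. Hence we have triangles
\begin{equation}\label{tower}
G_m\lr G_{m+1}\lr P[me],
\end{equation}
and for each $F\in E^\perp$,
\begin{equation}\label{van}
\Hom(F,G_m)=0,\qquad\Hom(G_{-m},F)=0\qquad(m\gg0).
\end{equation}
We write $\overline{D}=D(X)/\gen{E}$. In this quotient $G_m\cong G[me]$, and
morphisms from or to an object of $E^\perp$ are the same as in $D(X)$.

\begin{lem}\label{bound}
For $F,H\in D(X)$ there is $c$ such that, for all $l\ge0$ and $i>c$,
$$\Hom^{-i}(F,T^lH)=0,\qquad\Hom^i(T^lF,H)=0,\qquad
\Hom^{-i}_{\overline{D}}(F,H)=0 .$$
\end{lem}
\textit{Proof}.
The object $T^lH$ is an extension of $H$ and of summands of $E[a-jd]$, where
$j\ge0$ and $a$ ranges over a finite set independent of $l$. The same holds for
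$T^lF$. This gives the first two assertions.

Let $H\to H'$ have cone $N\in\gen{E}$. For $l\gg0$ we have
$\Hom^1(N,T^lH)=\Hom^1(T^{-l}N,H)=0$, so $H\to T^lH$ factors through $H'$.
Therefore every element of $\Hom^{-i}_{\overline{D}}(F,H)$ comes from some
$\Hom^{-i}(F,T^lH)$.
$\quad\square$

\vspace{3mm}

We also need two standard facts.

\begin{lem}\label{tel}
Let $N\in D(X)$, and let $\psi=\RHom(N,-)$, with values in dg modules over
$\RHom(N,N)$. Let $F=F_0\to F_1\to\cdots$ be maps with cones in $\gen{N}$, such
that for each $i$ we have $\Hom^i(N,F_l)=0$ for $l\gg0$. Let $N_l$ be the fibre
of $F\to F_l$. Then for every dg module $V$ there is an exact sequence
$$0\to{\varprojlim}^1\Hom^{i-1}(\psi N_l,V)\to\Hom^i(\psi F,V)\to
\varprojlim\Hom^i(\psi N_l,V)\to0 .$$
Moreover $\Hom^i(\psi N_l,\psi H)=\Hom^i(N_l,H)$ for $H\in D(X)$.
\end{lem}
\textit{Proof}.
Choose maps $N_l\to N_{l+1}$ over $F$. The resulting map
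$\operatorname{hocolim}\psi N_l\to\psi F$ is an isomorphism on cohomology, which
gives the sequence. The last assertion holds since $N_l\in\gen{N}$.
$\quad\square$

\begin{lem}\label{beil}
Let $H$ be a generator of $D(Y)$, where $Y$ is smooth and projective. There is
$c$ with the following property. If $M\in\Dqc(Y)$ and $\Hom^i(H,M)=0$ for $i>b$
(resp.\ $i<b$), then the cohomology sheaves of $M$ vanish in degrees $>b+c$
(resp.\ $<b-c$). If every $\Hom^i(H,M)$ is finite dimensional, these sheaves are
coherent.
\end{lem}
\textit{Proof}.
Embed $Y\subset\mathbb{P}^N$. By Beilinson's resolution, the push-forward of $M$
is an extension of the objects $\RHom(\oO_Y(j),M)\otimes\Omega^j(j)[j]$ for
$0\le j\le N$. Each $\oO_Y(j)$ lies in $\gen{H}$, and the lemma follows.
$\quad\square$

\begin{thm}\label{contr}
For any twist with a periodic generator, the object $P=\Cone(\tau)$ satisfies
{\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main}.
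\end{thm}
\textit{Proof}.
For $m\ge1$ let $P_m$ be the fibre of $G\to G_m$. By \eqref{tower} it is an
extension of the objects $P[je-1]$ with $0\le j<m$.

First we prove (i). By \eqref{van}, every map from an object of $E^\perp$ to
$G[i]$ factors through some $P_m[i]$. Let $F\in E^\perp$. A morphism $F\to H$ in
$D(X)/\gen{P}$ is a roof $F\leftarrow F'\to H$ with $F'\in E^\perp$. So it
vanishes if $H$ is a shift of $G$ or of $E$, and hence for all $H$. Taking $H=F$
gives $F\in\gen{P}$.

Next let $H\in P^\perp$. By \eqref{tower}, the graded vector space
$\Hom^*_{\overline{D}}(G,H)$ is periodic of period $e$. It is bounded below by
Lemma~\ref{bound}, so it is zero. As $G$ generates $\overline{D}$, we get
$H\in\gen{E}$. Thus the kernel of $\pi_*$ is $\gen{E}$.

By Lemma~\ref{bound} again, for each $i$ and $H$ the map
$$\Hom^i_{\overline{D}}(G,H)\lr\Hom^i_{\overline{D}}(P_m,H)=\Hom^i(P_m,H)$$
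is bijective for $m\gg0$. Lemma~\ref{tel}, with $N=P$ and $F_m=G_m$, then shows
$$\Hom^i_{\overline{D}}(G,H)\cong\Hom^i_B(\pi_*G,\pi_*H).$$
Hence $\overline{D}\to\Dfd(B)$ is fully faithful.

It remains, for (ii), to show that every $V\in\Dfd(B)$ is a summand of an object
in the image. On $\Dqc(X)$, the functor $\pi_*$ has a fully faithful left adjoint
$\pi^*=-\otimes_BP$. It also has a right adjoint $\pi^!$ by Brown
representability, which is then fully faithful too. The natural map
$\pi^*V\to\pi^!V$ becomes an isomorphism under $\pi_*$, and we have
$\Hom^*(E,\pi^*V)=\Hom^*(E,\pi^!V)=0$.

The groups $\Hom^i_B(\pi_*P_m,V)$ vanish for $i\ll0$, uniformly in $m$. By
Lemma~\ref{tel}, so do the groups $\Hom^i(G,\pi^!V)=\Hom^i_B(\pi_*G,V)$. By
Lemma~\ref{beil}, $\pi^!V$ is bounded below.

The condition $\varinjlim_m\Hom^*(G_{-m},M)=0$ holds for $M=P$ by \eqref{van},
and it is preserved by cones and direct sums. So it holds for $M=\pi^*V$. Hence
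any finite dimensional subspace of $\Hom^i(G,\pi^*V)$ comes from the cone of
some $G_{-m}\to G$. This cone is an extension of the objects $P[-je]$ with
$1\le j\le m$, each occurring once. Therefore
$$\dim\Hom^i(G,\pi^*V)\le\sum_{j\ge1}\dim H^{i+je}(V).$$
By Lemma~\ref{beil}, $\pi^*V$ is bounded above with coherent cohomology.
Consequently $\pi^*V\to\pi^!V$ factors through a truncation $H\in D(X)$ of
$\pi^*V$, and $V$ is a summand of $\pi_*H$. This proves (ii).

Finally, the Serre functor preserves $E^\perp=\gen{P}$. The dual of $B$ is
$\RHom(P,P\otimes\omega_X[n])$ as a right module and
$\RHom(P\otimes\omega_X^{-1}[-n],P)$ as a left module, so $B$ is Gorenstein. For
$V\in\Perf(B)$ we have $\pi^*V\in E^\perp$, and (ii) gives
$$\Hom(H,\pi^*V)=\Hom_{\overline{D}}(H,\pi^*V)\cong\Hom_B(\pi_*H,V)$$
for all $H\in D(X)$. Hence $\pi^*V\cong\pi^!V$.
$\quad\square$

\section{The singularity of the contraction}
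We keep the notation of the previous section, and put $A=\RHom(E,E)$. By
\eqref{van}, any map $G''\to G$ with cone in $E^\perp$ is dominated by some
$G_{-m}\to G$, and any map from $G_{-m}$ to an object of $E^\perp$ vanishes on
some $G_{-m'}$. Therefore
\begin{equation}\label{colim}
\Hom^i_{D(X)/E^\perp}(G,H)=\varinjlim_m\Hom^i(G_{-m},H).
\end{equation}

\begin{prop}\label{local}
The functor $\psi=\RHom(E,-)$ induces fully faithful functors
$$D(X)/E^\perp\lr\Dfd(A),\qquad D(X)/\gen{E\oplus P}\lr\Dsg(A).$$
\end{prop}
\textit{Proof}.
The first functor is bijective on morphisms with source $E$, so it is enough to
treat the source $G$. Fix $i$ and $H$. Let $N_l$ be the fibre of
$G_{-m}\to T^lG_{-m}$. For $l\ge mk$ we have
$$\Hom^j(T^lG_{-m},H)=\Hom^{j+me}(T^{l-mk}G,H).$$
By Lemma~\ref{bound}, if $m$ is large, this group vanishes for all $j\ge i-1$ and
all $l\ge mk$. Then $\Hom^j(G_{-m},H)\cong\Hom^j(N_l,H)$ for $j=i-1,i$. By
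Lemma~\ref{tel}, with $N=E$ and $F_l=T^lG_{-m}$, we get
$$\Hom^i(G_{-m},H)\cong\Hom^i_A(\psi G_{-m},\psi H)\cong\Hom^i_A(\psi G,\psi H).$$
Together with \eqref{colim}, this proves the first assertion. The first functor
identifies $\gen{E}$ with $\Perf(A)$, and the second assertion follows by taking
quotients.
$\quad\square$

\vspace{3mm}

\noindent\textit{Proof of Theorem~\ref{main} {\rm(iv)}}.
In the three cases the heart of $\gen{E}$ has only one simple object. So for any
non-zero $N,N'\in\gen{E}$, there is a non-zero map from the top cohomology of
$N$ to the bottom cohomology of $N'$, and $\RHom(N,N')\ne0$. The structure
sheaves of two distinct points are orthogonal, hence $\gen{E}\ne D(X)$, and
$P\ne0$ by (ii).

The subcategories $\gen{E}$ and $\gen{P}$ are completely orthogonal, and $D(X)$
is indecomposable. So $D(X)/\gen{E\oplus P}\ne0$. By (i) and (ii) this quotient
is $\Dsg(B)$ up to summands, and Proposition~\ref{local} applies.
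$\quad\square$

\vspace{3mm}

\noindent\textit{Proof of Corollary~\ref{three}}.
Since $H^{<0}(A)=0$ and $H^0(A)=\C$, there is a unique simple dg module $\C$. It
generates $\Dfd(A)$, and a dg module with cohomology in one degree is a sum of
shifts of $\C$~\cite{KN}. Since $X$ is a Calabi--Yau threefold, $A$ has a cyclic
minimal model, and its Koszul dual is the completed Ginzburg algebra $\Gamma$ of
the corresponding potential $W$~\cite{VdB}. So $\Dsg(A)$ is the cluster category
$\Perf(\Gamma)/\Dfd(\Gamma)$ of~\cite{Am}.

In case (C), the module $\psi(\oO_X(-l))$ is non-zero and concentrated in one
degree for $l\gg0$. Hence the image of $\psi$ generates $\Dfd(A)$, which proves
the assertion.

In case (A), Lemma~\ref{rho} gives $R\cong\C[t]/(t^{m+1})$. By \eqref{adj}, the
map of dg algebras $\RHom_R(\C,\C)\to A$ is bijective on cohomology in degrees
$\le2$. For $m=0$ the quiver therefore has no arrows. For $m\ge1$ it has one loop
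$\xi$, and the first non-zero Massey power of $\xi$ is the $(m+1)$-st, so
$W=t^{m+2}$ after a change of coordinate. These are the quivers with potential of
the flopping curves over $xy=z^2-t^{2m+2}$, and their cluster categories are the
singularity categories of these hypersurfaces~\cite{TV,HK}. The singularity
category of an isolated hypersurface singularity has no non-zero proper thick
subcategory~\cite{Ta}. We conclude by Theorem~\ref{main}~(iv).
$\quad\square$

\section{Autoequivalences over the contraction}
We prove Theorem~\ref{main}~(v). It is the counterpart, for arbitrary $E$, of the
identification of the flop--flop functor with a twist in~\cite{To,DW}. The
morphism $\mathrm{id}\to T$ becomes an isomorphism under $\pi_*$, so every power
of $T$ has the required property. Conversely, let $\Phi$ be an autoequivalence
with $\pi_*\circ\Phi\cong\pi_*$. It preserves $\ker\pi_*=\gen{E}$, hence also
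$E^\perp$. We put
$$\mathbb{E}=E^\vee\boxtimes E\in D(X\times X),\qquad H=G\oplus E .$$
Then $H^\vee\boxtimes H$ generates $D(X\times X)$. For any kernel $K$ and any
$F\in D(X)$, we have
\begin{equation}\label{ker}
\RHom(F^\vee\boxtimes F,K)\cong\RHom(F,K(F)).
\end{equation}

\begin{lem}\label{mod}
$\Phi$ is isomorphic to $\oO_\Delta$ in $D(X\times X)/\gen{\mathbb{E}}$.
\end{lem}
\textit{Proof}.
First we show that a kernel $Z\in D(X\times X)$ which takes values in $\gen{E}$
and kills $E^\perp$ lies in $\gen{\mathbb{E}}$. By \eqref{ker} and
Lemma~\ref{beil}, $T^l\circ Z$ lies in degrees $\ge ld-c$, with $c$ independent
of $l$. So $Z\to T^l\circ Z$ is zero for $l\gg0$. Hence, up to shift, $Z$ is a
summand of an extension of the kernels $U\circ T^j\circ Z$, where
$U=\Cone(\mathrm{id}\to T)$. Since $\oO_\Delta\in\gen{H^\vee\boxtimes H}$, we have
$$U\in\gen{H^\vee\boxtimes U(H)}\subset\gen{H^\vee\boxtimes E}.$$
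So $U\circ T^j\circ Z\in\gen{N^\vee\boxtimes E}$, where $N$ is the image of $H$
under the left adjoint of $T^j\circ Z$. As $Z$ kills $E^\perp$, we have
$\RHom(N,E^\perp)=0$. By Serre duality $N\in P^\perp=\gen{E}$, which proves the
claim. In particular $T\cong\oO_\Delta$ in the quotient, and the same holds for
all powers of $T$.

The counit of the adjunction gives morphisms in $\Dqc(X\times X)$,
$$\pi^*\pi_*\lr T^{-mk},\qquad\pi^*\pi_*\lr\Phi,$$
which become isomorphisms under $\pi_*$. Let $Z_m$ be the cone of the first one.
Then $Z_m(H)$ is the Bousfield localization of $T^{-mk}H$ which kills $P$. In
$D(X)/E^\perp$ we have $T^{-mk}H\cong H[me]$. Neeman's localization
theorem~\cite{Ne} therefore gives
$$\Hom^i(H,Z_m(H))\cong\Hom^{i+me}_{D(X)/E^\perp}(H,H).$$
The graded space $\Hom^*_{D(X)/E^\perp}(H,H)$ is bounded above by \eqref{colim},
because $G_{-m}$ is an extension of $G$ and of objects $P[-je-1]$ with $j\ge1$.
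By Lemma~\ref{beil}, $Z_m$ lies in degrees $\le c-me$, with $c$ independent of
$m$. Hence $\Hom^1(Z_m,\Phi)=0$ for $m\gg0$, and $\pi^*\pi_*\to\Phi$ factors
through a morphism $T^{-mk}\to\Phi$.

The cone of this morphism is killed by $\pi_*$, so it takes values in $\gen{E}$.
It also preserves $E^\perp$, so it kills $E^\perp$. By the first paragraph it
lies in $\gen{\mathbb{E}}$.
$\quad\square$

\vspace{3mm}

\noindent\textit{Proof of Theorem~\ref{main} {\rm(v)}}.
The object $\Phi(E)\in\gen{E}$ has no negative self-extensions, so it is a shift
of an object of the heart. It has only scalar endomorphisms, so
$\Phi(E)\cong E[-s]$ for an integer $s=s(\Phi)$.

We claim that $0\le s\le n-2$ implies $\Phi\cong\mathrm{id}$. By \eqref{ker}, the
graded space $\Hom^*(\mathbb{E},\Phi)$ lies in degrees $[s,s+n]$. By Serre
duality on $X\times X$, both $K=\Phi$ and $K=\oO_\Delta$ satisfy
\begin{equation}\label{depth}
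\Hom^{<0}(\mathbb{E},K)=0,\qquad\Hom^{\le1}(K,\mathbb{E})=0 .
\end{equation}
Let $K,K'$ satisfy \eqref{depth}. Represent a morphism in
$D(X\times X)/\gen{\mathbb{E}}$ by $K\to K''\leftarrow K'$, and let
$Z\in\gen{\mathbb{E}}$ be the cone of $K'\to K''$. The object $\mathbb{E}$ is a
simple collection by itself, so we can truncate $Z$ in $\gen{\mathbb{E}}$. By
\eqref{depth}, the map $K\to Z$ factors through $Z^{\le-2}$, and
$Z^{\le-2}\to Z$ lifts to $K''$. Thus $K\to K''$ is the sum of a map through
$Z^{\le-2}$ and a map through $K'$. So the given morphism comes from
$\Hom(K,K')$.

By Lemma~\ref{mod}, we obtain maps $\oO_\Delta\to\Phi$ and $\Phi\to\oO_\Delta$
which are mutually inverse in the quotient. Since $P\ne0$, the object
$\oO_\Delta$ is non-zero there. Both kernels have only scalar endomorphisms, so
the two compositions are non-zero scalars. This proves the claim.

The autoequivalences with $\pi_*\circ\Phi\cong\pi_*$ form a group, and $s$ is a
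homomorphism from this group to $\mathbb{Z}$. By the claim it is injective, and
the positive generator of its image is at least $n-1$. In cases (A) and (C) we
have $s(T)=n-1$, and in case (B) we have $s(T)=n\ge4$. In each case $s(T)$
generates the image, so the group is infinite cyclic with generator $T$.
$\quad\square$

\end{document}
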